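\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\res}{\operatorname{res}}

\title{The quiver Hecke algebra of type $B_3$ and the dual canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the simple modules over the quiver Hecke algebra of type $B_3$ in characteristic zero categorify the dual canonical basis. Hence the canonical basis of type $B_3$ has positive structure constants for the product and for the coproduct, and it expands positively in every PBW basis.

This was the last undecided finite type for the structure constants. Together with known counterexamples, the theorem shows that they are positive exactly in the types $A_n$, $D_n$, $E_n$, $B_2$ and $B_3$.

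The proof specializes modules of type $D_4$. The imaginary elements of the dual canonical basis are Chebyshev polynomials attached to Kronecker seeds, and we realize them as invariants of symmetric groups acting by $R$-matrices.
\end{abstract}

\section{Introduction}

For a symmetric Cartan datum, Lusztig's canonical basis of $U_q^-(\mathfrak g)$ has structure constants in $\N[q^{\pm1}]$, see \cite{Lu}. Khovanov--Lauda and Rouquier (\cite{KL}, \cite{Ro}) categorified $U_q^-(\mathfrak g)$ for every symmetrizable datum by means of {\it quiver Hecke algebras}. The indecomposable projective modules give a basis which is always positive. In symmetric type and characteristic zero it is the canonical basis (\cite{VV}, \cite{Ro}). Equivalently, the simple modules give the {\it dual canonical basis}.

In non-symmetric type the two bases can differ. Negative structure constants are known in the types $G_2$, $C_3$ and $B_4$. These examples go back to Yamane and Tsuchioka; see the introduction of \cite{Ja}, whose labelling of Dynkin diagrams we follow. Every connected Dynkin diagram which is not simply laced contains one of these three, except for $B_2$ and $B_3$.

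A related question asks whether the transition matrix between a PBW basis and the canonical basis is positive. It is positive in type $B_2$. Jang (\cite{Ja}) recently showed that it is not positive in the types $B_n$ $(n\geq5)$, $C_n$ $(n\geq4)$ and $F_4$, and reported that he found no negative coefficient in type $B_3$.

As far as we know, both questions were open in type $B_3$. The cluster algebra $\C[N]$ is then of infinite type, and the dual canonical basis contains {\it imaginary} elements (Leclerc, \cite{Le}). Cluster monomials are known to belong to both bases, see \cite[Section 5]{Ja} and the references there. The imaginary elements are the difficulty.

In this article we settle type $B_3$. Theorem \ref{main} says that the simple modules in characteristic zero give the dual canonical basis. Corollary \ref{pos} derives positivity of the product, of the coproduct and of all PBW transition matrices. Corollary \ref{class} completes the classification of the finite types whose canonical basis has positive structure constants. We do not decide the PBW question in the remaining types $B_4$, $C_3$ and $G_2$.

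The proof compares $B_3$ with $D_4$. In Sections \ref{sec:cluster} and \ref{sec:basis} we list the dual canonical basis. Up to frozen variables it consists of cluster monomials and of Chebyshev polynomials attached to double arrows. The tubular geometry behind this list was introduced into the subject by Gei\ss--Leclerc--Schr\"oer (\cite{GLS}), and the folding of $\C[N]$ was studied by Demonet (\cite{De}). For the Kronecker quiver itself, the Chebyshev recursion in the dual canonical basis is due to Lampe (\cite{La}); see also \cite{BZ}. We use Qin's triangularity theorem (\cite{Q1}). We also use Yurikusa's density theorem (\cite{Yu}), a recent preprint whose proof includes finite computer checks.

In Section \ref{sec:klr} we deform modules of type $D_4$ into modules of type $B_3$, using a case of Webster's unfurling (\cite{We}). Section \ref{sec:imag} contains the main step. The imaginary module of a double arrow is stable under the diagram automorphism of $D_4$, so its deformation depends only on the square of the parameter. This forces its $R$-matrix to be invertible. Symmetric groups then act on its convolution powers, as in the imaginary Schur--Weyl duality of Kleshchev--Muth (\cite{KM}), and we show that their invariants are simple.

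\section{The cluster algebra structure in the types $B_3$ and $D_4$}
\label{sec:cluster}

\subsection{Seeds and the triangular basis}

The Cartan datum of type $B_3$ is given by
$$(\alpha_1,\alpha_1)=(\alpha_2,\alpha_2)=4,\quad(\alpha_3,\alpha_3)=2,\quad(\alpha_1,\alpha_2)=(\alpha_2,\alpha_3)=-2,\quad(\alpha_1,\alpha_3)=0.$$
The diagram $D_4$ has vertices $1,2,3',3''$ with branch vertex $2$. Let $\sigma$ exchange $3'$ and $3''$. Objects of type $D_4$ carry a tilde. The assignment $e_3\mapsto e_{3'}+e_{3''}$ embeds the maximal unipotent group $N$ into $\tilde N$. Let $\res\colon\C[\tilde N]\to\C[N]$ be the restriction map.

The rest of this subsection applies to both types. Let $A_q$ be the integral form of the quantized coordinate ring of $N$ over $\Z[v^{\pm1}]$, where $v^2=q^{\pm1}$. We rescale the dual canonical basis by powers of $v$ which depend only on the weight. It is then fixed by the {\it bar involution}, an anti-automorphism which inverts $v$.

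The reduced words $(1,3,2)^3$ and $(1,3',3'',2)^3$ of the longest elements make $A_q$ a quantum cluster algebra (\cite{GY}). The initial variables are quantum minors, and the last occurrence of each letter is frozen. Let $\mathcal A$ be the localization of $A_q$ at the frozen variables. Frozen monomials and cluster monomials may have negative frozen exponents.

Fix a seed with index set $J$. Its exchange matrix has a column $b_k=(b_{ik})_{i\in J}$ for each mutable $k$, and these columns are linearly independent. Let $B$ be its principal part. The algebra $\mathcal A$ lies in the quantum torus spanned by bar-invariant monomials $X^h$, $h\in\Z^J$, where
$$X^hX^{h'}=v^{\lambda(h,h')}X^{h+h'},\qquad\lambda(h,b_k)=D_kh_k.$$
Here $\lambda$ is skew-symmetric, and we choose between $v$ and $v^{-1}$ so that all $D_k$ are positive. Put $X_i=X^{e_i}$. At $v=1$ we write $x^h$ and $\hat y_k=x^{b_k}$.

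An element is {\it pointed of degree $h$} if it equals $X^h$ plus a linear combination of monomials $X^{h+\sum n_kb_k}$ with $n\geq0$, $n\neq0$. If $\xi$ is pointed up to a power of $v$, then $\langle\xi\rangle$ denotes its pointed multiple.

\begin{theorem}[Qin, \cite{Q1}, \cite{Q2}]
\label{qin}
The normalized products of dual canonical basis elements with frozen monomials form a bar-invariant basis $\G$ of $\mathcal A$ which contains all cluster monomials. In every seed the following statements hold.
\begin{itemize}
\item[(a)] The elements of $\G$ are pointed, and there is exactly one element $G(h)$ of each degree $h\in\Z^J$. Under mutation at $k$, degrees change by $h'_k=-h_k$ and $h'_i=h_i+[b_{ik}]_+h_k-b_{ik}\min(h_k,0)$ for $i\neq k$.
\item[(b)] We have $\langle X_iG(h)\rangle\in G(h+e_i)+\sum_{h'}v\Z[v]\,G(h')$.
\item[(c)] There is a continuous, positively homogeneous, piecewise linear map $f$ such that all monomials $X^{h+\sum n_kb_k}$ of $G(h)$ satisfy $n\leq f(h)$, and such that $n=f(h)$ occurs.
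\item[(d)] The negative orthant is a cone of the $g$-vector fan of $B$.
\end{itemize}
\end{theorem}

Parts (a), (b) and (d) say that $\G$ is the common triangular basis. Part (c) is the bipointedness of its elements. The choice of $v\Z[v]$ rather than $v^{-1}\Z[v^{-1}]$ in (b) is forced by the exchange relations and by $D_k>0$.

We allow ourselves to rescale the mutable variables of a seed by frozen monomials. This does not change $B$, the elements $\hat y_k$, or the mutable coordinates of degrees.

\subsection{Folding}

The vertices of the initial seed of type $B_3$ are the $\sigma$-orbits of vertices of the initial seed of type $D_4$. For a seed $t$ of type $B_3$, let $\tilde t$ be obtained by replacing each mutation leading to $t$ by the mutations at all vertices of the corresponding orbit.

\begin{lemma}
\label{fold}
The seed $\tilde t$ is $\sigma$-stable, and there are no arrows inside a mutable orbit. For mutable orbits $i,k$ and for $\tilde k\in k$, the entries $\tilde b_{\tilde\imath\tilde k}$ with $\tilde\imath\in i$ do not have opposite signs, and their sum is $b_{ik}$. The map $\res$ sends $\hat y_{\tilde k}$ to $\hat y_k$, and it sends $x_{\tilde k}$ to $x_k$ times a frozen monomial.
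\end{lemma}

\begin{proof}
For the initial seeds this follows from the definitions, since minors restrict to minors. We proceed by induction.

An arrow inside an orbit would be reversed by $\sigma$, so there is none. Therefore the mutations within an orbit commute and preserve $\sigma$-stability. If $i$ or $k$ is a fixed vertex, then all entries between the two orbits are equal.

There are exactly two free mutable orbits, say $\{i',i''\}$ and $\{k',k''\}$. Initially $\tilde b_{i'k'}-\tilde b_{i''k'}=\pm1$. Mutation at a fixed vertex adds the same number to both entries, and mutation at a free orbit changes both signs. Hence the two entries always differ by one, and they never have opposite signs.

The remaining assertions now follow from the mutation rules for matrices, for the $\hat y_k$, and for cluster variables.
\end{proof}

In particular, summing coordinates over orbits identifies $\sigma$-invariant vectors in $\mathbb R^8$ with vectors in $\mathbb R^6$. This identification commutes with the mutation rule of Theorem \ref{qin}(a).

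Let $c_1,c_2$ be the first two occurrences of the letter $2$. Let $l_1,l_2$ be those of a letter $l\in\{1,3',3''\}$. Up to reversing all arrows, the mutable part of the initial quiver of type $D_4$ consists of the triangles $l_1\to c_1\to l_2\to l_1$ and $c_1\to l_2\to c_2\to c_1$, with single arrows. Mutation at the three vertices $l_2$ gives the quiver $Q$ with arrows
$$c_1\rightrightarrows c_2,\qquad c_2\to l_2\to c_1,\qquad l_1\to l_2\qquad(l=1,3',3'').$$
It is the mutation-finite quiver of type $E_6^{(1,1)}$, see \cite{DO}. By Lemma \ref{fold} the matrix $B$ of type $B_3$ is mutation-finite as well.

\subsection{Kronecker seeds}

A {\it Kronecker seed} is a seed $t$ of type $B_3$ together with a double arrow of $\tilde t$ between two $\sigma$-fixed mutable vertices $r$ and $s$. A connected mutation-finite quiver with three vertices and a double arrow is an oriented triangle whose other two multiplicities agree (\cite{DO}). So we can label the two vertices in such a way that, in both $t$ and $\tilde t$,
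\begin{equation}
\label{kron}
b_{rs}=-b_{sr}=2,\qquad b_{jr}=-b_{js}\geq0\quad\text{for all mutable }j\neq r,s.
\end{equation}
The rest of this subsection uses only (\ref{kron}) and applies to both types. Put
$$g=e_s-e_r,\qquad p=2g+b_r+b_s,\qquad z=X^g+X^{g+b_r}+X^{g+b_r+b_s},\qquad P=X^p.$$
By (\ref{kron}) the monomial $P$ is frozen. Write $D=D_r=D_s$, $c=\lambda(e_r,e_s)$ and $\gamma=c+D$. Then
\begin{equation}
\label{lam}
\lambda(e_r,g)=\lambda(e_s,g)=c,\quad\lambda(b_r,g)=D,\quad\lambda(e_r,p)=\lambda(e_s,p)=2c+D,\quad\lambda(g,p)=0.
\end{equation}
In particular $z$ and $P$ commute. We define bar-invariant elements $S_k$, pointed of degree $kg$, by
$$S_{-1}=0,\qquad S_0=1,\qquad S_{k+1}=zS_k-PS_{k-1}.$$

\begin{lemma}
\label{rec}
Alternating mutation at $r$ and $s$ gives cluster variables which can be rescaled to elements $U_n$, $n\in\Z$, with $U_0=X_r$, $U_1=X_s$ and
\begin{equation}
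\label{three}
U_nz=v^cU_{n+1}+v^{-c}U_{n-1}P.
\end{equation}
For $n\geq0$ the element $U_n$ has degree $e_r+ng$. The elements $V_m=v^{-cm}U_{-m}P^m$ satisfy $V_{m+1}=V_mz-V_{m-1}P$. For $m\geq1$ the leading term of $V_m$ is $v^{m\gamma}X^{e_r+b_r+mg}$.
\end{lemma}

\begin{proof}
Up to frozen monomials, the mutations at $r$ and at $s$ produce
$$U_2=X^{e_s+g}+X^{e_s+g+b_r},\qquad U_{-1}=X^{e_s+b_r-p}+X^{e_s+b_r+b_s-p}.$$
By (\ref{lam}), equation (\ref{three}) holds for $n=0,1$.

The pairs $(U_1,U_2)$ and $(U_{-1},U_0)$ again satisfy (\ref{kron}), with the same number $c$. At $v=1$ we have $z=x^g(1+\hat y_r+\hat y_r\hat y_s)$ and $P=x^{2g}\hat y_r\hat y_s$. For the two new pairs, the triple $(x^g,\hat y_r,\hat y_s)$ is replaced by
$$\Big(x^g(1+\hat y_r),\ \frac{\hat y_s\hat y_r^2}{(1+\hat y_r)^2},\ \hat y_r^{-1}\Big)\quad\text{and}\quad\Big(\frac{x^g\hat y_s}{1+\hat y_s},\ \hat y_s^{-1},\ \hat y_r(1+\hat y_s)^2\Big).$$
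Both substitutions leave $z$ and $P$ unchanged.

Equation (\ref{three}) for $n=0,1$ and the exchange relations show that, in either new seed, the quantum element $z$ is a sum of three monomials whose coefficients are powers of $v$. By bar-invariance these coefficients are $1$. So the quantum elements $z$ and $P$ are unchanged as well, and (\ref{three}) follows for all $n$.

The recursion for $V_m$ is a restatement of (\ref{three}). The degrees and leading terms follow by induction from (\ref{lam}).
\end{proof}

\subsection{A weighted projective line}

\begin{prop}
\label{cover}
For every $\xi\in\G$ of type $B_3$, one of the following holds.
\begin{itemize}
\item[(i)] In some seed all mutable coordinates of the degree of $\xi$ are non-negative.
\item[(ii)] In some Kronecker seed the degree of $\xi$ is $kg+w$, where $k\geq1$, $w_r=w_s=0$, and all mutable coordinates of $w$ are non-negative.
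\end{itemize}
\end{prop}

\begin{proof}
Let $\mathbb X$ be the complex projective line with weight $3$ at the points $0,1,-1$. Let $\mathcal C$ be its cluster category (\cite{BKL}). Multiplication by $-1$ induces an autoequivalence $\sigma$ of $\mathcal C$.

We recall some facts from \cite{BKL} and \cite{LM}. The indecomposable objects of $\mathcal C$ are the indecomposable sheaves, and each has a slope in $\mathbb Q\cup\{\infty\}$. Those of one slope form three tubes of rank $3$ and a family of homogeneous tubes. An object in a homogeneous tube has non-zero extensions in $\mathcal C$ with every indecomposable object of another slope.

The shift by $\vec x_0$ and the tubular mutation along the $\tau$-orbit of $\mathcal O$ generate a group of autoequivalences which is transitive on slopes. Both generators are defined by $\sigma$-stable data, so they commute with $\sigma$ on isomorphism classes.

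Let $L=\mathcal O(a\vec x_0+a'(\vec x_1+\vec x_{-1}))$. At each weighted point $i$, let $E_i$ be the quotient of $L$ of length two. Let $E_i'$ be its top or its socle, with the same choice at $i=\pm1$. Then
$$L\oplus L(\vec c)\oplus\bigoplus_i(E_i\oplus E_i')$$
is a $\sigma$-stable cluster-tilting object, which we call {\it standard}. A maximal rigid object in a tube of rank $3$ consists of an indecomposable of length two and one of its composition factors. Hence the summands of any $\sigma$-stable rigid torsion sheaf occur together in some standard object.

The quiver of a standard object is $Q$, up to the directions of the arrows between $E_i$ and $E_i'$, which we can prescribe. Its double arrow joins $L$ and $L(\vec c)$. We can therefore choose a standard object $T^0$ whose exchange matrix is that of the seed with quiver $Q$, in either sign convention. Orbit mutation attaches a $\sigma$-stable cluster-tilting object $T_t$ to every seed $t$, and the indices of its summands are the $g$-vectors of $\tilde t$ (\cite{DK}, \cite{FK}).

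We claim that every $\sigma$-stable cluster-tilting object $T$ is of the form $T_t$. By \cite[Theorem 1.1]{Yu}, a connected mutation-finite matrix of size at least three has a dense $g$-vector fan, unless it is of type $X_7$ or comes from a closed orbifold with one puncture. In these exceptional cases the fan lies in a half-space (\cite[Propositions 2.5 and 7.4]{Yu}). By Theorem \ref{qin}(d), the fan of $B$ is therefore dense.

The interior of the cone spanned by the indices of the summands of $T$ meets the $\sigma$-invariant subspace in a non-empty open set. So it meets the interior of the cone of some $T_t$. Rigid objects are determined by their indices (\cite{DK}), and thus $T=T_t$.

Now let $h\in\Z^6$ be the mutable part of the degree of $\xi$ in the seed of $T^0$. Let $\tilde h\in\Z^8$ be the $\sigma$-invariant vector which corresponds to $2h$. Let $Y$ be the cone of a very general morphism in $\operatorname{add}T^0$ of index $\tilde h$. By \cite{DF} and \cite{Pl} the following hold.
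\begin{itemize}
\item The indecomposable summands of $Y$ are pairwise Ext-orthogonal, and each is general for its own index.
\item These indices are determined by $\tilde h$.
\item The index of $Y$ with respect to each $T_t$ is obtained from $\tilde h$ by the mutation rule of Theorem \ref{qin}(a).
\end{itemize}
In particular, the set of rigid summands of $Y$ is $\sigma$-stable.

If $Y$ is rigid, then its Bongartz completion with respect to $T^0$ is $\sigma$-stable. By the claim it is some $T_t$, and (i) holds.

Otherwise $Y$ has a non-rigid summand. The space of presentations of such a summand has no dense orbit. Only countably many indecomposables lie outside the homogeneous tubes, so every non-rigid summand lies in a homogeneous tube. It follows that all summands of $Y$ have the same slope. After applying an autoequivalence from the above group, this slope is $\infty$.

Choose a standard object which contains the rigid summands of $Y$. By the claim it comes from a seed, and this is a Kronecker seed. A homogeneous torsion sheaf of length $\ell$ has index $\ell([L(\vec c)]-[L])$.

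The objects $L(n\vec c)$ with $n\geq0$ arise by alternating mutation at the double arrow and have index $[L]+n([L(\vec c)]-[L])$. By Lemma \ref{rec}, the mutable part of $\deg(U_n)/|n|$ tends to $g$ for $n\to\pm\infty$. Hence $[L(\vec c)]-[L]=g$. So the degree of $\xi$ has the form (ii), and $k$ is an integer because it is the coordinate at $s$.
\end{proof}

\section{The dual canonical basis}
\label{sec:basis}

\subsection{Chebyshev elements}

Fix a seed of either type which satisfies (\ref{kron}). Call $w\in\Z^J$ {\it admissible} if $w_r=w_s=0$ and all mutable coordinates of $w$ are non-negative. In this case $\lambda(w,b_r)=\lambda(w,b_s)=0$, so $\langle X^wS_k\rangle$ is bar-invariant.

\begin{prop}
\label{cheb}
For $k\geq1$ and admissible $w$ we have $G(kg+w)=\langle X^wS_k\rangle$.
\end{prop}

\begin{proof}
We have $V_0=X_r$ and $V_{-1}=v^{-\gamma}X^{e_s-p}$. Put
$$W_k=V_{-1}V_{k+1}-v^{2\gamma}V_0V_k.$$
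By Lemma \ref{rec}, $W_{k+1}=W_kz-W_{k-1}P$. From (\ref{lam}) we obtain $W_{-1}=0$ and $W_0=v^{\gamma+c}X^{w_0}$, where $w_0=2e_s+b_r-p$ is admissible. Therefore $W_k=W_0S_k$.

For $k\geq1$ the leading coefficient of $V_{-1}V_{k+1}$ is $v^{(k+1)(\gamma+c)}$. The leading coefficient of $v^{2\gamma}V_0V_k$ is $v^{(k+2)\gamma+D+kc}$, which is the first one multiplied by $v^{2D}$. The degree of the second product is the degree of the first plus $b_r+b_s$. Thus
$$\langle X^{w_0}S_k\rangle=\langle V_{-1}V_{k+1}\rangle-v^{2D}\langle V_0V_k\rangle.$$
Up to frozen monomials and powers of $v$, the factors $V_{-1}$ and $V_0$ are variables of the seed, and $V_k,V_{k+1}$ lie in $\G$. By Theorem \ref{qin}(b), the right hand side lies in $G(kg+w_0)+\sum_hv\Z[v]G(h)$. The left hand side is bar-invariant. This proves the assertion for $w=w_0$.

Now let $w$ be any admissible vector and put $h=kg+w$. The cluster monomial $\langle X^{nw}U_n^k\rangle$ has degree $nh+ke_r$, and its monomials differ only by combinations of $b_r$ and $b_s$. Divide by $n$ and let $n\to\infty$ in Theorem \ref{qin}(c). We see that the monomials of $G(h)$ also differ only by combinations of $b_r$ and $b_s$.

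Hence $\langle X_jG(h)\rangle$ is bar-invariant for $j\neq r,s$. By Theorem \ref{qin}(b) it equals $G(h+e_j)$. So the assertion holds for $w$ if and only if it holds for $w+e_j$. Since $w$ and $w_0$ have an admissible common upper bound, we are done.
\end{proof}

\subsection{The list of basis elements}

Theorem \ref{qin}(a) and Propositions \ref{cover} and \ref{cheb} give the following description.

\begin{cor}
\label{list}
In type $B_3$, every element of $\G$ is either a cluster monomial or an element $\langle X^wS_k\rangle$ for a Kronecker seed and an admissible $w$.
\end{cor}

\section{Quiver Hecke algebras}
\label{sec:klr}

\subsection{Simple modules and $R$-matrices}

Let $R$ be the quiver Hecke algebra of type $B_3$ over $\C$, with generators $e(\nu)$, $\mathsf x_k$, $\tau_k$ and polynomials
$$Q_{12}(u,u')=u-u',\qquad Q_{23}(u,u')=u-u'^2,\qquad Q_{13}=1.$$
Let $\tilde R$ be the algebra of type $D_4$ with $\tilde Q_{12}=\tilde Q_{23'}=\tilde Q_{23''}=u-u'$.

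The diagrams are trees, and graded simple modules are absolutely simple. So other parameters and other fields of characteristic zero give the same simple characters.

The Grothendieck ring of finite-dimensional graded $R$-modules under the convolution $\circ$ is identified with $A_q$ (\cite{KL}, \cite{Ro}). Convolution is exact. Duality reverses its factors up to a shift, and every simple module is self-dual up to a shift. After the rescaling used in Section \ref{sec:cluster}, the classes of the self-dual simple modules form a bar-invariant basis. At $v=1$, the class of $M$ is the element of $\C[N]$ whose pairing with $e_{\nu_1}\cdots e_{\nu_n}$ is $\dim e(\nu)M$. We omit grading shifts from the notation.

An {\it affinization} of a simple module $M$ is a graded $R[t]$-module $\mathsf M$, where $\deg t>0$, with the following properties. It is free of finite rank over $\C[t]$, and $\mathsf M/t\mathsf M\cong M$. For every $i$, the central element $\sum_\nu e(\nu)\prod_{\nu_k=i}\mathsf x_k$ acts on it by a non-zero operator. A simple module is {\it affreal} if it has an affinization and $M\circ M$ is simple.

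We use the following known facts.
\begin{itemize}
\item[(K1)] Monomials with non-negative exponents in the initial cluster variables are classes of simple modules. Convolution with the module of a frozen variable preserves simplicity (\cite{KKOP1}, \cite{KKOP2}).
\item[(K2)] Let $M$ be affreal and let $M'$ be simple. Then $M\circ M'$ has a simple head. If $M\circ M'$ is simple, then so is $M\circ M''$ for every simple subquotient $M''$ of a convolution power of $M'$ (\cite{KP}, \cite[Section 3]{KKOP2}).
\item[(K3)] Let $Y\subseteq M_1\circ M_2$ and $Y'\subseteq M_2\circ M_3$ be submodules with $M_1\circ Y'\subseteq Y\circ M_3$. Then there is a submodule $K\subseteq M_2$ with $Y'\subseteq K\circ M_3$ and $M_1\circ K\subseteq Y$ (\cite[Lemma 3.1]{KKKO}).
\item[(K4)] There are natural homogeneous maps $R^{\rm univ}\colon M\circ M'\to M'\circ M$. They are compatible with convolution in each argument and satisfy the Yang--Baxter equation. The composite $M\circ M'\to M'\circ M\to M\circ M'$ acts on $e(\nu)(M\otimes M')$ as $\prod Q_{\nu_k\nu_l}(\mathsf x_k,\mathsf x_l)$. The product runs over the strands $k$ of $M$ and $l$ of $M'$ with $\nu_k\neq\nu_l$ (\cite[Section 1]{KKK}).
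\end{itemize}

Let $\LL$ be the set of bar-invariant multiples, by powers of $v$, of products of simple classes with frozen monomials. By (K1) it is a basis of $\mathcal A$. Let $\LL_1$ be its specialization at $v=1$. We call a non-negative integral combination of elements of $\LL_1$ {\it effective}. Products of effective elements are effective.

In type $D_4$ we have $\tilde\LL=\tilde\G$ by \cite{VV} and \cite{Ro}. Our goal is the equality $\LL=\G$ in type $B_3$.

\subsection{Specialization of modules of type $D_4$}

Let $\tilde M$ be a finite-dimensional graded $\tilde R$-module. We double its grading and put $\deg t=2$. We define operators on $\tilde M[t^{\pm1}]$ as follows. Let $e(\nu)$ be the sum of the $e(\mu)$ over all words $\mu$ which become $\nu$ when the primes are erased. Put
$$\mathsf x_ke(\mu)=\begin{cases}(t^2+\tilde{\mathsf x}_k)\,e(\mu)&\text{if }\mu_k=1,2,\\ t\,(1+\tilde{\mathsf x}_k/t^2)^{1/2}\,e(\mu)&\text{if }\mu_k=3',\\ -t\,(1+\tilde{\mathsf x}_k/t^2)^{1/2}\,e(\mu)&\text{if }\mu_k=3'',\end{cases}$$
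$$\tau_ke(\mu)=\begin{cases}(\mathsf x_k+\mathsf x_{k+1})\,\tilde\tau_k\,e(\mu)&\text{if }\mu_k=\mu_{k+1}\in\{3',3''\},\\(\mathsf x_k-\mathsf x_{k+1})^{-1}(\tilde\tau_k-1)\,e(\mu)&\text{if }\{\mu_k,\mu_{k+1}\}=\{3',3''\},\\ \tilde\tau_k\,e(\mu)&\text{otherwise.}\end{cases}$$
The square roots and inverses exist because the $\tilde{\mathsf x}_k$ are nilpotent.

\begin{lemma}
\label{iota}
These formulae make $\tilde M[t^{\pm1}]$ a graded $R$-module. Let $\iota(\tilde M)$ be its ungraded specialization at $t=1$. The functor $\iota$ preserves submodule lattices and spaces of ungraded homomorphisms, and $\iota(\tilde M)\circ\iota(\tilde M')\cong\iota(\tilde M\circ\tilde M')$.
\end{lemma}

\begin{proof}
In the faithful polynomial representation of $R$, the element $\tau_k$ acts as $(\mathsf x_k-\mathsf x_{k+1})^{-1}(s_k-1)$ on equal colours. On different colours it acts as $s_k$, multiplied by the polynomial $Q$ for one of the two orders. The same description applies to $\tilde R$.

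Complete the polynomial representation of $\tilde R$ at $\tilde{\mathsf x}=0$ and substitute the above expressions for the $\mathsf x_k$. Under this substitution $Q$ becomes $\tilde Q$. On two strands of colour $3'$, or two of colour $3''$, we have $\tilde{\mathsf x}_k-\tilde{\mathsf x}_{k+1}=\mathsf x_k^2-\mathsf x_{k+1}^2$. On strands of colours $3'$ and $3''$, the element $\tilde\tau_k$ acts as $s_k$.

So the formulae for $\tau_k$ give exactly the operators of the polynomial representation of $R$. By faithfulness, the relations of $R$ hold in the completion of $\tilde R$, and hence on $\tilde M[t^{\pm1}]$. The formulae are homogeneous of the required degrees.

At $t=1$ we recover $e(\mu)$ from the generalized eigenspaces of the $\mathsf x_k$. We can then solve the formulae for $\tilde{\mathsf x}_k$ and $\tilde\tau_k$. This gives the statement on submodules and homomorphisms. It follows that the natural map $\iota(\tilde M)\circ\iota(\tilde M')\to\iota(\tilde M\circ\tilde M')$ is surjective. Both sides have the same dimension.
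\end{proof}

\begin{lemma}
\label{lattice}
\begin{itemize}
\item[(a)] The restriction of every element of $\tilde\G$ at $v=1$ is effective.
\item[(b)] If $\res[\tilde M]\in\LL_1$, then the simple module of this class has an affinization.
\item[(c)] Suppose in addition that $\tilde M$ is simple and that its class is $\sigma$-invariant. Then there is an affinization over $\C[y]$ whose fibre at $y=1$ is $\iota(\tilde M)$. On its fibre at $y=a$, the operators $\mathsf x_k$ of colour $1$ or $2$, and the operators $\mathsf x_k^2$ of colour $3$, have the single eigenvalue $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathsf M$ be the $R[t]$-submodule of $\tilde M[t^{\pm1}]$ generated by $\tilde M$. Its grading is bounded below, so it is a $\C[t]$-lattice. Hence $\dim e(\nu)(\mathsf M/t\mathsf M)=\dim e(\nu)\iota(\tilde M)$, which says that $\mathsf M/t\mathsf M$ has class $\res[\tilde M]$. This proves (a). The $\mathsf x_k$ are invertible on $\tilde M[t^{\pm1}]$, which gives (b).

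In (c) there is a degree-preserving involution $\theta$ of $\tilde M$ which intertwines the action of $\tilde R$ with its twist by $\sigma$. Combine $\theta$ with $t\mapsto-t$. By the defining formulae, this involution commutes with the action of $R$.

Its fixed points form a graded $R[y^{\pm1}]$-module, where $y=t^2$. The extension of this module to $\C[t^{\pm1}]$ is $\tilde M[t^{\pm1}]$. Choose a graded $R[y]$-lattice in it as before. The eigenvalues for $a\neq0$ are visible in the formulae, and for $a=0$ the $\mathsf x_k$ are nilpotent.
\end{proof}

\subsection{Cluster monomials}

We include a short proof of the next statement because we need the affinizations which it provides.

\begin{prop}
\label{mono}
Every cluster monomial of type $B_3$ lies in $\LL$. After multiplication by sufficiently high powers of the frozen variables, it is the class of an affreal module.
\end{prop}

\begin{proof}
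The first assertion holds for the initial seed by (K1). Suppose that it holds for a seed, and mutate at $k$. Write $x_kx_k'=M_-(1+\hat y_k)$, where $M_-$ and $M_-\hat y_k$ are cluster monomials.

Let $m=u\,x_k'^{\,a}$, where $u$ is a cluster monomial in the other variables. By Lemmas \ref{fold} and \ref{lattice}(a), $m$ is effective. Let $\ell\in\LL_1$ be one of its summands. The product $x_k^am=uM_-^a(1+\hat y_k)^a$ is a sum of elements of $\LL_1$ given by monomials. Hence
$$x_k^a\,\ell=uM_-^a\sum_{j=0}^an_j\hat y_k^{\,j},\qquad0\leq n_j\leq\binom aj.$$
The element $\ell$ is a Laurent polynomial in the mutated seed. So $(1+\hat y_k)^a$ divides the non-zero polynomial $\sum_jn_j\hat y_k^{\,j}$, and therefore $\ell=m$.

Let $\xi\in\LL$ specialize to $x_k'$. Then $X_k\xi$ is the sum of the two exchange monomials, with powers of $v$ as coefficients. By bar-invariance, $\xi$ is the quantum cluster variable. A product of classes in $\LL$ which specializes to an element of $\LL_1$ lies in $\LL$ up to a power of $v$. So the first assertion holds for the new seed.

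A cluster monomial with large frozen exponents is the restriction of the class of a simple $\tilde R$-module. Its square is again a cluster monomial. The second assertion now follows from Lemma \ref{lattice}(b).
\end{proof}

As a consequence, every element of $\LL_1$ has non-negative Laurent coefficients in every seed. Indeed, its product with a suitable cluster monomial is both effective and a linear combination of cluster monomials of that seed.

\section{The imaginary simple modules}
\label{sec:imag}

Fix a Kronecker seed of type $B_3$. We rescale it so that $x_r$ and $x_s$ are the restrictions of the corresponding variables of type $D_4$. At $v=1$ we then have $\res\tilde z=z$, $\res\tilde P=P$ and $\res\tilde S_k=S_k$. By Proposition \ref{cheb} and Lemma \ref{lattice}(a), every $S_k$ is effective.

\subsection{An action of the symmetric group}

\begin{lemma}
\label{z}
For admissible $w$ we have $\langle X^wz\rangle\in\LL$.
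\end{lemma}

\begin{proof}
At $v=1$ the element $x^wz$ is effective. Moreover $U_1x^wz=x^wU_2+x^wU_0P$ is a sum of two elements of $\LL_1$. If $x^wz$ were not in $\LL_1$, then $x^wU_2/U_1$ would be. But this quotient is not a Laurent polynomial in the seed containing $U_2$ and $U_3$.

Let $\xi\in\LL$ specialize to $x^wz$. Then $U_1\xi$ is the sum of the two quantum cluster monomials above, with powers of $v$ as coefficients. Bar-invariance gives $\xi=\langle X^wz\rangle$.
\end{proof}

The element $\tilde z$ is $\sigma$-invariant, because $\sigma$ fixes $r$ and $s$. Multiply it by a large $\sigma$-invariant frozen monomial, so that it becomes the class of a simple module $\tilde Z$. Since $\tilde z^2=\tilde S_2+\tilde P$, Proposition \ref{cheb} shows that $\tilde Z\circ\tilde Z$ has exactly two composition factors, and that they are not isomorphic.

By Lemmas \ref{z} and \ref{lattice}(c) we obtain a simple $R$-module $Z$ and an affinization $\mathsf Z$ over $\C[y]$. The class of $Z$ is $z$ times a frozen monomial. From now on we suppress such overall frozen factors.

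\begin{prop}
\label{sym}
There is a non-scalar involution $\pi$ of $Z\circ Z$ of degree zero whose copies on adjacent factors define an action of $\mathfrak S_n$ on $Z^{\circ n}$ for every $n$.
\end{prop}

\begin{proof}
The module $\mathsf Z\circ\mathsf Z$ is free over $\C[y_1,y_2]$. The map $R^{\rm univ}$ is an endomorphism of it which exchanges $y_1$ and $y_2$.

Let $a\neq a'$. By (K4) and Lemma \ref{lattice}(c), this map induces an isomorphism of fibres $\mathsf Z_a\circ\mathsf Z_{a'}\to\mathsf Z_{a'}\circ\mathsf Z_a$.

The module $\mathsf Z_a\circ\mathsf Z_{a'}$ has only scalar endomorphisms. Indeed, both fibres are simple. In the Mackey filtration of the restriction, every layer other than $\mathsf Z_a\otimes\mathsf Z_{a'}$ has a strand with eigenvalue $a'$ in the first block.

Let $m$ be maximal such that $\mathsf R=(y_1-y_2)^{-m}R^{\rm univ}$ is defined on $\mathsf Z\circ\mathsf Z$. Then $\mathsf R$ satisfies the Yang--Baxter equation. By the preceding remarks, $\mathsf R^2$ is multiplication by a homogeneous polynomial without zeros off the diagonal. So $\mathsf R^2=\kappa(y_1-y_2)^{m'}$ with $\kappa\neq0$.

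By maximality of $m$, the restriction of $\mathsf R$ to the diagonal is non-zero. By homogeneity it is non-zero at $y_1=y_2=1$. If $m'>0$, we obtain a non-zero endomorphism with square zero of
$$\iota(\tilde Z)\circ\iota(\tilde Z)\cong\iota(\tilde Z\circ\tilde Z).$$
This is impossible, because by Lemma \ref{iota} this module has no repeated composition factor. Hence $m'=0$. We rescale $\mathsf R$ so that $\mathsf R^2=1$, and let $\pi$ be its value at $y_1=y_2=0$.

It remains to show that $\pi$ is not a scalar. We argue as in \cite{KKKO}. Since $z^2=S_2+P$ and $S_2$ is effective, $Z\circ Z$ has a proper non-zero submodule $Y$. By (K4), the map $R^{\rm univ}\colon\mathsf Z\circ(Z\circ Z)\to(Z\circ Z)\circ\mathsf Z$ sends $\mathsf Z\circ Y$ into $Y\circ\mathsf Z$. The same holds after division by $y^{2m}$, because $((Z\circ Z)/Y)\circ\mathsf Z$ is free over $\C[y]$.

At $y=0$ we find $\pi_2\pi_1(Z\circ Y)\subseteq Y\circ Z$. If $\pi$ were a scalar, then $Z\circ Y\subseteq Y\circ Z$. Since $Z$ is simple, (K3) would give $Y=Z\circ Z$.
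\end{proof}

The Laurent monomial $x^{ng}$ has coefficient one in $z^n$. So exactly one composition factor of $Z^{\circ n}$ contains it, and we call this the {\it leading factor}. Replacing $\pi$ by $-\pi$ if necessary, we assume that the leading factor of $Z\circ Z$ lies in the invariants of $\pi$.

Let $Z^{(n)}$ be the submodule of $\mathfrak S_n$-invariants of $Z^{\circ n}$. The group $\mathfrak S_n$ acts by a character on the multiplicity space of the leading factor. This factor occurs in $Z^{(2)}\circ Z^{\circ(n-2)}$, so the character is trivial. Hence $Z^{(n)}$ contains the leading factor.

\subsection{The Chebyshev recursion for simple modules}

\begin{prop}
\label{simple}
For $n\geq1$ the module $Z^{(n)}$ is simple of class $S_n$. For admissible $w$ we have $\langle X^wS_n\rangle\in\LL$.
\end{prop}

\begin{proof}
We prove the first assertion by induction. The case $n=1$ is Lemma \ref{z}. Assume that it holds up to $n$, and put $E=Z\circ Z^{(n)}$.

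{\it Step 1. The module $E$ is decomposable.} Averaging over $\mathfrak S_{n+1}$ shows that the non-zero module $Z^{(n+1)}$ is a direct summand of $E$. If it were all of $E$, then $Z\circ Z^{(n)}\subseteq Z^{(2)}\circ Z^{\circ(n-1)}$. By (K3) this gives $Z^{(2)}=Z\circ Z$, contrary to Proposition \ref{sym}. So $E=Y\oplus Y'$ with both summands non-zero, and one of them is $Z^{(n+1)}$.

{\it Step 2. Both summands have simple heads.} Let $M$ be a simple module of class $U_0$ with large frozen exponents. By (\ref{three}) and Proposition \ref{mono} there is an exact sequence
$$0\to M'\to M\circ Z\to M''\to0.$$
Here $M'$ and $M''$ are affreal, and their classes are $U_1$ and $U_{-1}P$ in some order.

By (K2), both $M'\circ Z^{(n)}$ and $M''\circ Z^{(n)}$ have simple heads. So the head of $M\circ E$ has length at most two. The same is then true of $E$, and so $Y$ and $Y'$ have simple heads.

{\it Step 3. Composition factors.} At $v=1$, equation (\ref{three}) gives
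$$U_mS_n=\sum_{j=0}^nU_{m+n-2j}P^j.$$
Put $u_j=U_{n+1-2j}P^j$. These are distinct elements of $\LL_1$, and
\begin{equation}
\label{count}
[M\circ E]=u_0+2(u_1+\dots+u_n)+u_{n+1}.
\end{equation}
Call $u_1,\dots,u_n$ the {\it inner} factors and $u_0,u_{n+1}$ the {\it outer} factors.

The quotient $M''\circ Z^{(n)}$ of $M\circ E$ contains all inner factors and one outer factor. It has a simple head, so it is a quotient of $M\circ Y$ or of $M\circ Y'$. Choose the notation so that it is a quotient of $M\circ Y$. By (\ref{count}), the module $M\circ Y'$ has no repeated composition factor. Hence neither has $Y'$. Moreover $[Y]\neq[Y']$, since an outer factor occurs only once.

A cycle in $\mathfrak S_{n+1}$ gives an isomorphism $Z\circ Z^{(n)}\cong Z^{(n)}\circ Z$, so $E$ is self-dual. The summands $Y$ and $Y'$ are indecomposable and have different classes. By the Krull--Schmidt theorem each is self-dual, and so its socle is isomorphic to its head. Since $Y'$ has no repeated factor, it is simple.

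{\it Step 4. The module $Y$ is simple.} We have $[E]=S_{n+1}+PS_{n-1}$ at $v=1$. Here $S_{n+1}$ is effective and $PS_{n-1}\in\LL_1$. So $E$ has a composition factor $\Pi$ of class $PS_{n-1}$, and $[M\circ\Pi]=u_1+\dots+u_n$.

Suppose that $Y$ is not simple. Then its head $H$ occurs in it at least twice. By (\ref{count}), the module $M\circ H$ has only inner factors. No inner factor occurs three times, so $H\cong\Pi$.

Thus $M\circ Y$ contains all inner factors twice and one outer factor. The class of $M\circ Y'$ is then the other outer factor. It follows that $U_{n+1}/U_0$ or $U_{-n-1}/U_0$ is a Laurent polynomial in every seed.

Take the seed containing $U_{n+1}$ and $U_{n+2}$ in the first case, and the seed containing $U_{-n-2}$ and $U_{-n-1}$ in the second. In that seed the numerator is a variable, and $U_0$ is a Laurent polynomial which is not a monomial. This is a contradiction.

{\it Step 5. The graded class.} We have shown that $E$ is the direct sum of $\Pi$ and one other simple module. The leading factor is not $\Pi$, so the other summand is $Z^{(n+1)}$. Let $\xi\in\LL$ be its normalized class.

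In $\mathcal A$ we have $zS_n=v^a\xi+v^{a'}PS_{n-1}$ for some integers $a,a'$. The left hand side is bar-invariant, so $a=a'=0$ and $\xi=S_{n+1}$. This completes the induction.

Finally, let $M_w$ be an affreal module of class $X^w$, up to frozen variables. By Lemma \ref{z}, $M_w\circ Z$ is simple. By (K2), so is $M_w\circ Z^{(n)}$. Its bar-invariant class is $\langle X^wS_n\rangle$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}
\label{main}
For the quiver Hecke algebra of type $B_3$ over a field of characteristic zero, the classes of the self-dual simple graded modules form the dual canonical basis. The classes of their projective covers form Lusztig's canonical basis.
\end{theorem}

\begin{proof}
By Corollary \ref{list} and Propositions \ref{mono} and \ref{simple} we have $\G\subseteq\LL$. Both sets are bases of $\mathcal A$, so they are equal. Their intersections with $A_q$ are the dual canonical basis and the basis of simple classes. The second statement follows by passing to dual bases.
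\end{proof}

\begin{cor}
\label{pos}
In type $B_3$, the structure constants of the canonical basis for the product and for the coproduct lie in $\N[q^{\pm1}]$. For every reduced word of the longest element, the canonical basis expands in the PBW basis with coefficients in $\N[q^{\pm1}]$.
\end{cor}

\begin{proof}
The structure constants of the product are graded multiplicities of projective modules in a convolution of projective modules. Those of the coproduct are graded composition multiplicities in a convolution of simple modules.

Up to a power of $q$, a dual PBW element is a product of dual root vectors, and these belong to the dual canonical basis. So it expands positively in that basis. Transposing the transition matrix gives the last statement.
\end{proof}

\begin{cor}
\label{class}
For a connected Dynkin diagram the following are equivalent.
\begin{itemize}
\item[(i)] The self-dual simple modules over the quiver Hecke algebra in characteristic zero give the dual canonical basis.
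\item[(ii)] The structure constants of the canonical basis lie in $\N[q^{\pm1}]$.
\item[(iii)] The diagram is simply laced, or of type $B_2$ or $B_3$.
\end{itemize}
\end{cor}

\begin{proof}
Statement (i) implies (ii) as in Corollary \ref{pos}. Both statements pass to subdiagrams. The known examples in the types $G_2$, $C_3$ and $B_4$ therefore show that (ii) implies (iii). Finally, (iii) implies (i) by \cite{VV}, \cite{Ro} and Theorem \ref{main}, since $B_2$ is a subdiagram of $B_3$.
\end{proof}

\end{document}
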